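\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\Ad}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On singularly perturbed elliptic equations in divergence form:
concentration by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Pomponio and Secchi \cite{PS}
on single-peak solutions of
\begin{equation}\label{eq:model}
\begin{cases}
-\eps^2\dv\big(J(x)\nabla u\big)+V(x)u=u^p & \text{in }\RN,\\
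u>0 & \text{in }\RN,\\
u(x)\to0 & \text{as }|x|\to\infty,
\end{cases}
\end{equation}
where $N\ge3$, $1<p<\frac{N+2}{N-2}$ and $\eps>0$ is small.

When $J$ is the identity matrix, \eqref{eq:model} describes semiclassical
standing waves of the nonlinear Schr\"odinger equation. Floer and Weinstein
\cite{FW} constructed such waves by a finite dimensional reduction. Rabinowitz
\cite{Rab} and Wang \cite{W} treated global minima of $V$ variationally, and
del Pino and Felmer \cite{dPF} reached local minima by penalizing the
nonlinearity outside the well. Byeon and Jeanjean \cite{BJ} later allowed more
general nonlinearities, using a different penalization and a deformation
argument; the introduction of \cite{CJT} surveys these developments. The method
of \cite{dPF} was carried over to variable $J$ in \cite{S} and \cite{PS}.

The coefficients are subject to the hypotheses of \cite{PS}:
\begin{description}
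\item[(V)] $V\in C^1(\RN)$ and $\alpha:=\inf_\RN V>0$;
\item[(J)] $J$ is a bounded $C^1$ map from $\RN$ to the symmetric $N\times N$
matrices, and $\langle J(x)\xi\mid\xi\rangle\ge\nu|\xi|^2$ for some $\nu>0$
and all $x,\xi\in\RN$.
\end{description}
The position of the peak is governed by
\[
\Gamma(z)=V(z)^{\frac{p+1}{p-1}-\frac N2}\big(\det J(z)\big)^{\frac12}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{PS}}]\label{th:model}
Assume {\bf (V)} and {\bf (J)}, and let $\Lambda\subset\RN$ be a compact domain
with $\min_\Lambda\Gamma<\min_{\partial\Lambda}\Gamma$. For every small
$\eps>0$, problem \eqref{eq:model} has a solution
$u_\eps\in H^1(\RN)\cap C(\RN)$ with $\int Vu_\eps^2<\infty$ and with exactly
one global maximum point $x_\eps$. Moreover $x_\eps\in\Lambda$,
$\Gamma(x_\eps)\to\min_\Lambda\Gamma$ as $\eps\to0$, and
\begin{equation}\label{eq:decay}
\lim_{\rho\to\infty}\ \limsup_{\eps\to0}\ \sup_{|x-x_\eps|\ge\rho\eps}u_\eps(x)=0 .
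\end{equation}
\end{theorem}

Formula \eqref{eq:decay} is a precise and uniform version of the assertion in
\cite{PS} that $u_\eps(x)\to0$ for $x\ne x_\eps$.

We prove the theorem in its general form, stated below as Theorem
\ref{th:main}. It concerns the problem
\begin{equation}\label{eq:E}
\begin{cases}
-\eps^2\dv\big(J(x)\nabla u\big)+V(x)u=f(u) & \text{in }\Omega,\\
u>0 & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
in an arbitrary domain $\Omega\subset\RN$, bounded or not. The function
$f\in C^1(\R^+)$ and its primitive $F(s)=\int_0^sf$ satisfy:
\begin{description}
\item[(f1)] $f(s)/s\to0$ as $s\to0^+$;
\item[(f2)] $f(s)/s^p\to0$ as $s\to\infty$, for some
$p\in\big(1,\frac{N+2}{N-2}\big)$;
\item[(f3)] $0<\theta F(s)\le f(s)s$ for all $s>0$, for some $\theta\in(2,p+1)$;
\item[(f4)] $f(s)/s$ is increasing on $(0,\infty)$.
\end{description}

The proof leaves the equation unchanged. We minimize the energy over those
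points of the Nehari manifold which have little energy outside $\Lambda$.
Averaging over translates of one cut-off function, and applying Young's
inequality, we find a ball of radius $O(\eps)$ that carries almost the full
ground energy of the equation frozen at any of its points. For a minimizer this
ball must lie at the bottom of the well, and almost no energy is left for its
complement. The constraint is therefore inactive, and the minimizer is a
solution.

Several steps of the penalization proof disappear in this way: the truncated
functional and the comparison argument that removes it, the Palais--Smale
condition, the mountain pass theorem, and the blow-up analysis at
$\partial\Lambda$. We also do not need the existence of ground states, the
continuity of the ground energy, or the method of moving planes. Existence
(Sections \ref{sec:S} and \ref{sec:min}) uses only the Sobolev and Rellich
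theorems and integration theory. The pointwise assertions (Section
\ref{sec:peak}) add textbook linear elliptic theory. A limit equation occurs
only once, to show that the maximum point is unique.

The ingredients have earlier sources. Minimization with a bound on the mass
outside the well was used by Byeon and Wang \cite{BW}, for powers and for wells
where $V$ vanishes; their construction is the closest to ours. The averaging
is due to Lieb \cite{Lieb}, and is a continuous form of the IMS localization
formula. Lemma \ref{le:young} expresses the duality between ground states and
lowest eigenvalues that goes back to Keller \cite{K}; see also \cite{CFL}. That
a point of the Nehari manifold keeps \emph{some} energy in a ball of radius
$O(\eps)$ is well known \cite{Lions,BBM}. The point here is that these tools
give the \emph{sharp} amount, which is enough both to produce the solution and
to locate it. In Section \ref{sec:peak} we use the polarization argument of
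Bartsch, Weth and Willem \cite{BWW}, and an elementary case of the pointwise
estimates of Calder\'on and Zygmund \cite{CZ}.

\begin{center}
\textbf{Notation}
\end{center}
\begin{itemize}
\item Functions in $H^1_0$ of a domain are extended by zero. Integrals with no
indicated domain are over $\RN$, and $E^c=\RN\setminus E$.
\item $H_V(\Omega)=\{u\in H^1_0(\Omega):\int Vu^2<\infty\}$. The boundary
condition in \eqref{eq:E} means that $u\in H^1_0(\Omega)$.
\item $B_R(y)$ is an open ball and $B_R=B_R(0)$. If $B=B_R(y)$, then
$2B=B_{2R}(y)$.
\item Constants $C$ may change between occurrences and do not depend on $\eps$.
\end{itemize}

\section{The ground energy and Young's inequality}\label{sec:S}

Extend $F$ as an even function and put
\[
h(s)=\frac{f(|s|)}{|s|},\quad h(0)=0,\qquad
P(s)=\tfrac12h(s)s^2-F(s),\qquad M_E(v)=\int_EP(v).
\]
We write $M=M_\RN$, $\gamma=1-\frac2\theta$ and $r=\frac{p+1}{p-1}$. Note that
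$r>\frac N2$.

The derivative of $t\mapsto\frac12h(s)t^2-F(t)$ is $(h(s)-h(t))t$. So
{\bf (f4)} gives Young's inequality in the form
\begin{equation}\label{eq:young}
P(s)=\max_{t\in\R}\big\{\tfrac12h(s)t^2-F(t)\big\}.
\end{equation}
In particular $P$ increases with $|s|$. From {\bf (f3)} we get
\begin{equation}\label{eq:AR}
\tfrac\gamma2h(s)s^2\le P(s)\le\tfrac12h(s)s^2,\qquad
F(\lambda s)\ge\lambda^\theta F(s)\quad(\lambda\ge1),
\end{equation}
and hence $h(s)\to\infty$ as $s\to\infty$. Finally,
\begin{equation}\label{eq:growth}
h(s)\le C(1+|s|^{p-1}),\qquad h(s)\le\tfrac\alpha4+CP(s)^{1/r}.
\end{equation}
The first bound follows from {\bf (f1-2)}. For the second, where
$h(s)>\alpha/4$ the number $|s|$ stays away from $0$, so that
$h(s)\le C|s|^{p-1}$ and $h(s)^r\le Ch(s)s^2\le CP(s)$.

Let $H$ be a Hilbert space continuously embedded in $H^1(\RN)$, and let $Q$ be
the square of its norm. The Nehari manifold of the energy
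$\frac12Q(w)-\int F(w)$ is
\[
\Ne(Q)=\Big\{w\in H\setminus\{0\}:Q(w)=\int h(w)w^2\Big\},
\]
and on $\Ne(Q)$ the energy equals $M$. The integral $\int h(tw)w^2$ is
continuous in $(t,w)$. For $w\ne0$ it increases strictly from $0$ to $\infty$
as $t$ runs over $(0,\infty)$.\footnote{This remains true if {\bf (f4)} is read
as ``nondecreasing'', because $|w|$ takes all small positive values and
$h(0)=0<h(s)$ for $s>0$. Strictness is used nowhere else.}
Hence there is a unique $t(w)>0$ with $t(w)w\in\Ne(Q)$. It depends continuously
on $w$, and $t(w)\le1$ when $Q(w)\le\int h(w)w^2$.

\begin{lemma}\label{le:young}
\begin{enumerate}
\item[(i)] Let $v$ be measurable, $w\in H\setminus\{0\}$ and $\kappa\ge1$. If
$Q(w)\le\kappa\int h(v)w^2$, then $M(t(w)w)\le\kappa^{1/\gamma}M(v)$.
\item[(ii)] If $u$ is a local minimizer of $M$ on $\Ne(Q)$, then
$(u,\varphi)_H=\int h(u)u\varphi$ for all $\varphi\in H$.
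\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $t(w)=\lambda t$ with $\lambda^{\theta-2}=\kappa$, so that
$\kappa\lambda^2=\lambda^\theta=\kappa^{1/\gamma}$. By \eqref{eq:AR} and
\eqref{eq:young},
\[
M(\lambda tw)=\frac{\lambda^2t^2}2Q(w)-\int F(\lambda tw)
\le\lambda^\theta\int\Big(\tfrac12h(v)(tw)^2-F(tw)\Big)\le\lambda^\theta M(v).
\]
(ii) If $w$ is close to $u$, then so is $tw$ with $t=t(w)$. By
\eqref{eq:young},
\[
M(u)\le M(tw)=\frac{t^2}2Q(w)-\int F(tw)
\le\frac{t^2}2\Big(Q(w)-\int h(u)w^2\Big)+M(u).
\]
Thus the continuous quadratic form $w\mapsto Q(w)-\int h(u)w^2$ is nonnegative
near $u$. It vanishes at $u$, so its derivative at $u$ is zero.
\end{proof}

\begin{lemma}\label{le:small}
There is $\sigma>0$ such that, for all measurable $E$ and $v$ with
$M_E(v)\le\sigma$,
\[
\int_Eh(v)w^2\le\frac12\int\big(\nu|\nabla w|^2+\alpha w^2\big)
\qquad\text{for all }w\in H^1(\RN).
\]
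\end{lemma}

\begin{proof}
By \eqref{eq:growth} and H\"older's inequality, the left side is at most
$\frac\alpha4\|w\|_{L^2}^2+C\sigma^{1/r}\|w\|_{L^{p+1}}^2$. Apply Sobolev's
inequality and take $\sigma$ small.
\end{proof}

For $z\in\RN$ and $a>0$, define on $H^1(\RN)$
\[
Q_z(w)=\int\langle J(z)\nabla w\mid\nabla w\rangle+V(z)w^2,\qquad
\widehat Q_a(w)=\int|\nabla w|^2+aw^2 .
\]
The \emph{ground energy} at $z$ is\footnote{In \cite{PS} the nonlinearity is
zero for negative arguments. This gives the same $\Sigma$. Indeed, a point $w$
of the Nehari manifold of \cite{PS} has energy $M(w^+)$ and satisfies
$t(w^+)\le1$; conversely, $|w|$ lies on that manifold if $w\in\Ne(Q_z)$.}
\begin{equation}\label{eq:Sigma}
\Sigma(z)=\inf_{\Ne(Q_z)}M
=\big(\det J(z)\big)^{\frac12}\inf_{\Ne(\widehat Q_{V(z)})}M ,
\end{equation}
where the second equality comes from the substitution $x=J(z)^{1/2}y$. Lemma
\ref{le:small} with $E=\RN$ shows that $\Sigma\ge\sigma$.

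We can now state the general result.

\begin{theorem}[{\cite[Theorem 2.7]{PS}}]\label{th:main}
Assume {\bf (V)}, {\bf (J)} and {\bf (f1-4)}, and let $\Lambda\subset\Omega$ be
a compact domain with
\[
c:=\min_\Lambda\Sigma<\min_{\partial\Lambda}\Sigma .
\]
For every small $\eps>0$, problem \eqref{eq:E} has a solution
$u_\eps\in H_V(\Omega)\cap C(\Omega)$ which tends to zero at infinity and has
exactly one global maximum point $x_\eps$. Moreover $x_\eps\in\Lambda$,
$\Sigma(x_\eps)\to c$ as $\eps\to0$, and \eqref{eq:decay} holds.
\end{theorem}

The next two sections contain its proof.

\section{The minimization scheme}\label{sec:min}

We stretch the variables. Let $\Omega_\eps=\Omega/\eps$,
$\Lambda_\eps=\Lambda/\eps$ and
\[
Q^\eps(u)=\int\langle J(\eps x)\nabla u\mid\nabla u\rangle+V(\eps x)u^2
\]
on the Hilbert space $H_\eps=\{u\in H^1_0(\Omega_\eps):Q^\eps(u)<\infty\}$.
With $\sigma$ as in Lemma \ref{le:small}, we consider
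\[
m_\eps=\inf_{\Ad_\eps}M,\qquad
\Ad_\eps=\big\{u\in\Ne(Q^\eps):M_{\Lambda_\eps^c}(u)\le\sigma\big\}.
\]

\begin{lemma}\label{le:upper}
The set $\Ad_\eps$ is nonempty for small $\eps$, and
$\limsup_{\eps\to0}m_\eps\le c$.
\end{lemma}

\begin{proof}
Let $\Sigma(z_0)=c$ with $z_0\in\Lambda$; this is an interior point of
$\Lambda$. Given $\eta>0$, take $v\in\Ne(Q_{z_0})$ with $M(v)<c+\eta$. By
density and the continuity of $t(\cdot)$, we may take $v\in C_c^\infty(\RN)$.
For small $\eps$, the function $v_\eps=v(\cdot-z_0/\eps)$ is supported in
$\Lambda_\eps$, so its multiple on $\Ne(Q^\eps)$ belongs to $\Ad_\eps$. Since
$Q^\eps(v_\eps)\to Q_{z_0}(v)=\int h(v_\eps)v_\eps^2$, Lemma \ref{le:young}(i)
gives $m_\eps\le(1+o(1))M(v)$.
\end{proof}

\begin{lemma}\label{le:attained}
If $\Ad_\eps\ne\emptyset$, then $m_\eps$ is attained by a nonnegative function.
\end{lemma}

\begin{proof}
Write $Q=Q^\eps$ and let $\{u_n\}$ be a minimizing sequence. Passing to
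$|u_n|$, we assume $u_n\ge0$. By \eqref{eq:AR},
$Q(u_n)\le\frac2\gamma M(u_n)$. So, along a subsequence, $u_n\to u$ weakly in
$H_\eps$, almost everywhere, and strongly in $L^{p+1}_{\rm loc}(\RN)$. With
$w_n=u_n-u$ we have
\[
Q(u)+Q(w_n)+o(1)=Q(u_n)=\int h(u_n)w_n^2+\int h(u_n)(2u_n-u)u .
\]
The last integral tends to $\int h(u)u^2$ by Vitali's theorem. Indeed, by
\eqref{eq:growth} and H\"older's inequality, the $L^1$ norm of its integrand on
any set $E$ is bounded by a fixed multiple of
$\|u\|_{L^2(E)}+\|u\|_{L^{p+1}(E)}$. In $\int h(u_n)w_n^2$, the part over the
bounded set $\Lambda_\eps$ tends to zero, and the part over $\Lambda_\eps^c$ is
at most $\frac12Q(w_n)$ by Lemma \ref{le:small}. Therefore
\[
Q(u)+\tfrac12\limsup_{n\to\infty}Q(w_n)\le\int h(u)u^2 .
\]
If $u=0$, this gives $M(u_n)\le\frac12Q(u_n)\to0$, whereas $M>\sigma$ on
$\Ne(Q)$ by Lemma \ref{le:small}. So $u\ne0$ and $t(u)\le1$. By Fatou's lemma
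and the monotonicity of $P$, the function $t(u)u$ belongs to $\Ad_\eps$ and
satisfies $M(t(u)u)\le m_\eps$.
\end{proof}

For each small $\eps$ we fix a minimizer $U_\eps\ge0$. The following
proposition is the main step of the proof.

\begin{proposition}\label{prop:key}
For every $\eta>0$ there is $R\ge2$ such that, for all small $\eps$, some ball
$B$ of radius $R$ satisfies
\[
2B\subset\Lambda_\eps,\qquad
\Sigma(\eps x)\le c+\eta\ \text{ for all }x\in2B,\qquad
M_{B^c}(U_\eps)\le\eta .
\]
\end{proposition}

\begin{proof}
We may assume $c+\eta<\min_{\partial\Lambda}\Sigma$. Write $u=U_\eps$, and fix
$\kappa\in(1,2)$ with $\kappa^{2/\gamma}c<c+\eta$. Take
$\chi\in C_c^\infty(B_1)$ with $\int\chi^2=1$ and put
$\chi_y(x)=R^{-N/2}\chi\big((x-y)/R\big)$. For every $x$,
\[
\int\chi_y^2\,dy=1,\qquad\int\chi_y\nabla\chi_y\,dy=0,\qquad
\int|\nabla\chi_y|^2\,dy=CR^{-2}.
\]
Expand $Q^\eps(\chi_yu)$ and integrate in $y$. Since $J$ is bounded and
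$V\ge\alpha$, for $R$ large, independent of $\eps$, we obtain
\[
\int Q^\eps(\chi_yu)\,dy\le Q^\eps(u)+\frac C{R^2}\int u^2\le\kappa Q^\eps(u)
=\kappa\iint h(u)(\chi_yu)^2\,dx\,dy .
\]
Hence there is $y$ such that $w=\chi_yu$ and $B=B_R(y)$ satisfy
\begin{equation}\label{eq:ball}
w\ne0,\qquad Q^\eps(w)\le\kappa\int_Bh(u)w^2 .
\end{equation}

As $\kappa<2$, Lemma \ref{le:small} forces $M_B(u)>\sigma$. Since
$u\in\Ad_\eps$, the ball $B$ meets $\Lambda_\eps$. The coefficients $J$ and $V$
are uniformly continuous near $\Lambda$ and are bounded below. So for small
$\eps$ we have $Q_{\eps x}(w)\le\kappa Q^\eps(w)$ for all $x\in2B$. Now apply
Lemma \ref{le:young}(i) to the form $Q_{\eps x}$, with $\kappa^2$ in place of
$\kappa$ and with $v$ equal to $u$ in $B$ and to $0$ elsewhere. We get
\begin{equation}\label{eq:sharp}
\Sigma(\eps x)\le\kappa^{2/\gamma}M_B(u)\qquad\text{for all }x\in2B .
\end{equation}

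By Lemma \ref{le:upper}, the right side is less than $c+\eta$ for small $\eps$.
Thus $2B$ does not meet $\partial\Lambda_\eps$. Since it is connected and meets
$\Lambda_\eps$, it is contained in $\Lambda_\eps$. Then \eqref{eq:sharp} gives
$M_B(u)\ge\kappa^{-2/\gamma}c$, and so
$M_{B^c}(u)\le m_\eps-\kappa^{-2/\gamma}c<\eta$ for small $\eps$.
\end{proof}

\begin{corollary}\label{cor:sol}
For small $\eps$, the function $U_\eps$ is a weak solution of
\[
-\dv\big(J(\eps x)\nabla U\big)+V(\eps x)U=f(U)\qquad\text{in }\Omega_\eps .
\]
\end{corollary}

\begin{proof}
Take $\eta<\sigma$ in Proposition \ref{prop:key}. Then
$M_{\Lambda_\eps^c}(U_\eps)<\sigma$, so $U_\eps$ is a local minimizer of $M$ on
$\Ne(Q^\eps)$, and Lemma \ref{le:young}(ii) applies.
\end{proof}

\section{The peak of the solution}\label{sec:peak}

Put $u_\eps(x)=U_\eps(x/\eps)$, so that $u_\eps\in H_V(\Omega)$. We shall use
the strong maximum principle, Hopf's lemma, interior regularity for the
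Laplacian, and the following two linear estimates. In both, $A$ is a bounded,
uniformly elliptic matrix function, $v\in H^1(B_2)$, and the constants depend on
$N$ and on the upper and lower bounds of $A$.
\begin{description}
\item[(E1)] If $v\ge0$ and $-\dv(A\nabla v)\le Wv$ in $B_2$, with $W\in L^r$ and
$r>\frac N2$, then $\sup_{B_1}v\le C\|v\|_{L^2(B_2)}$. Here $C$ also depends on
$r$ and $\|W\|_{L^r(B_2)}$. See \cite[Theorem 4.1]{HL}.
\item[(E2)] If $A\in C^1(\overline B_2)$ and $\dv(A\nabla v)=k$ in $B_2$, then
$\|v\|_{W^{2,q}(B_1)}\le C(\|v\|_{L^\infty}+\|k\|_{L^\infty})$ for every
$q\in(1,\infty)$. Here $C$ also depends on $q$ and $\|A\|_{C^1}$. See
\cite[Chapters 8 and 9]{GT}.
\end{description}

\begin{proposition}\label{prop:point}
For small $\eps$, the function $u_\eps$ is a $C^1(\Omega)$ solution of
\eqref{eq:E} that tends to zero at infinity, and $\ell\le\sup u_\eps\le C$ with
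$\ell>0$ independent of $\eps$. For every $\delta>0$ there is $\rho>0$ such
that, for small $\eps$, the set $\{u_\eps>\delta\}$ lies in a ball of radius
$\rho\eps$ which is contained in $\Lambda$ and on which $\Sigma\le c+\delta$.
\end{proposition}

\begin{proof}
Write $U=U_\eps$. Test the equation with $\varphi\min\{U/\tau,1\}$, where
$0\le\varphi\in C_c^\infty(\RN)$, and let $\tau\to0^+$. This shows that
$-\dv(J(\eps x)\nabla U)\le h(U)U$ in all of $\RN$. By \eqref{eq:growth} and
Lemma \ref{le:upper}, $h(U)$ is bounded in $L^r(B_2(x))$, uniformly in $x$ and
$\eps$. By {\bf (E1)}, $U$ is locally bounded. It is then $C^1$ in
$\Omega_\eps$ by {\bf (E2)}, and positive there by the strong maximum
principle.

For every $\tau>0$, \eqref{eq:AR} gives $s^2\le\tau^2+C_\tau P(s)$. Thus
{\bf (E1)} yields
\[
U(x)^2\le C\int_{B_2(x)}U^2\le C\tau^2+C_\tau M_{B_2(x)}(U)
\qquad(x\in\Omega_\eps).
\]
Hence $U$ is bounded uniformly in $\eps$ and tends to zero at infinity. Given
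$\delta$, choose $\tau$ and then $\eta\le\delta$ so that
$C\tau^2+C_\tau\eta\le\delta^2$, and take $B$ from Proposition \ref{prop:key}.
If $x\notin2B$, then $B_2(x)\subset B^c$, and so $U(x)\le\delta$. This proves
the last assertion with $\rho=2R$. Finally,
$\alpha\int U^2\le Q^\eps(U)=\int h(U)U^2$ implies $h(\sup U)\ge\alpha$, which
provides $\ell$.
\end{proof}

Taking $\delta<\ell$, we see that $u_\eps$ attains its maximum, and that all
its maximum points lie in $\Lambda$, within $C\eps$ of one another. To show
that there is only one, we need two lemmas. The first follows \cite{BWW}.

\begin{lemma}\label{le:radial}
Let $v>0$ be a bounded minimizer of $M$ on $\Ne(\widehat Q_a)$, with a global
maximum at $0$. Then $0$ is the only critical point of $v$, and
$D^2v(0)=-\mu I$ with $\mu>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:young}(ii), every bounded positive minimizer solves
$-\Delta v+av=f(v)$, and hence is $C^2$. Let $\nabla v(x_0)=0$. Let $\Pi$ be a
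half-space with $x_0\in\partial\Pi$, and let $\pi$ be the reflection in
$\partial\Pi$. Define $\tilde v=\max\{v,v\circ\pi\}$ in $\Pi$ and
$\tilde v=\min\{v,v\circ\pi\}$ in $\Pi^c$. This operation at most exchanges the
values of $v$ and $|\nabla v|$ at $x$ and $\pi x$. So $\tilde v$ is also a
minimizer, and hence a $C^2$ solution. In $\Pi$, the function
$d=\tilde v-\tilde v\circ\pi=|v-v\circ\pi|$ satisfies
\[
-\Delta d+ad=f(\tilde v)-f(\tilde v\circ\pi)\ge0,\qquad d\ge0,\qquad
d(x)=o(|x-x_0|)\ \text{ as }x\to x_0 .
\]
By the strong maximum principle and Hopf's lemma, $d\equiv0$. Since $\Pi$ is
arbitrary, $v$ is radial about each of its critical points. Two distinct
centres would make $v$ periodic, which is impossible in $L^2\setminus\{0\}$.

By symmetry, $D^2v(0)=\frac1N\Delta v(0)I$. Moreover
$\Delta v(0)=(a-h(v(0)))v(0)$ is negative, because
$a\int v^2<\widehat Q_a(v)\le h(v(0))\int v^2$.
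\end{proof}

The second lemma takes the place of $C^2$ convergence of the rescaled
solutions, which Schauder theory does not provide when $\nabla J$ is merely
continuous.

\begin{lemma}\label{le:kernel}
If $w\in W^{2,2N}(\RN)$ is supported in $B_1$, then
\[
|\nabla w(y)-\nabla w(0)|\le C|y|\,\big\||x|^{-1}\Delta w\big\|_{L^{2N}}
\qquad\text{for }|y|\le1 .
\]
\end{lemma}

\begin{proof}
We have $\nabla w=K*\Delta w$, where $K(x)$ is a constant multiple of
$x/|x|^N$. The inequality
\[
|K(y-x)-K(-x)|\le C\frac{|y|}{|x|}\big(|x|^{1-N}+|x-y|^{1-N}\big)
\]
is trivial for $|x|\le2|y|$, and follows from the mean value theorem for
$|x|>2|y|$. Since $|x|^{1-N}\in L^{\frac{2N}{2N-1}}(B_2)$, H\"older's
inequality gives the result.
\end{proof}

\begin{proposition}\label{prop:unique}
For small $\eps$, the function $u_\eps$ has only one global maximum point.
\end{proposition}

\begin{proof}
Suppose that $\eps_n\to0$ and that $u_{\eps_n}$ has maximum points
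$x_n\ne x_n'$. We may assume $x_n\to z\in\Lambda$. Put $S_n=J(x_n)^{1/2}$ and
\begin{gather*}
v_n(y)=u_{\eps_n}(x_n+\eps_nS_ny),\qquad
A_n(y)=S_n^{-1}J(x_n+\eps_nS_ny)S_n^{-1},\\
k_n(y)=V(x_n+\eps_nS_ny)v_n(y)-f(v_n(y)).
\end{gather*}
On every fixed ball and for large $n$, we have $\dv(A_n\nabla v_n)=k_n$ and
$|\nabla A_n|\le C\eps_n$. Also $A_n(0)=I$. The origin is a critical point of
$v_n$, and so is $y_n=S_n^{-1}(x_n'-x_n)/\eps_n\ne0$. The sequence $\{y_n\}$ is
bounded.

\medskip
\noindent\textit{Step 1: the limit.}
The functions $v_n$ are bounded in $H^1(\RN)$ by \eqref{eq:AR} and Lemma
\ref{le:upper}. They are bounded in $L^\infty$, and hence by {\bf (E2)} in every
$W^{2,q}_{\rm loc}$. A subsequence converges in $C^1_{\rm loc}$ to a bounded
solution $v\in H^1(\RN)$ of $-\Delta v+V(z)v=f(v)$, with $v\ge0$ and
$v(0)=\max v\ge\ell$. Thus $v>0$ and $v\in\Ne(\widehat Q_{V(z)})$. Since
$m_{\eps_n}=(\det S_n)M(v_n)$, Fatou's lemma gives
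\[
\big(\det J(z)\big)^{\frac12}M(v)\le\liminf_{n\to\infty}m_{\eps_n}
\le c\le\Sigma(z).
\]
By \eqref{eq:Sigma}, $v$ is a minimizer, and Lemma \ref{le:radial} applies.
Every limit point of $\{y_n\}$ is a critical point of $v$, so $y_n\to0$.

\medskip
\noindent\textit{Step 2: the contradiction.}
In $B_1$ we have $\Delta v_n=k_n+e_n$, where
\[
|e_n|=\big|\dv\big((I-A_n)\nabla v_n\big)\big|
\le C\eps_n\big(|y||D^2v_n|+|\nabla v_n|\big).
\]
Since $\nabla v_n(0)=0$, the $W^{2,4N}$ bound gives
$|\nabla v_n(y)|\le C|y|^{3/4}$. Hence $|y|^{-1}e_n\to0$ in $L^{2N}(B_1)$.
Moreover $k_n\to\Delta v$ in $C^1(\overline B_1)$, because $V$ and $f$ are
$C^1$. Put
\[
w_n=v_n-v-\tau_n|y|^2,\qquad\tau_n=\frac{k_n(0)-\Delta v(0)}{2N}\to0 .
\]
Then $\nabla w_n(0)=0$, $w_n\to0$ in $C^1(\overline B_1)$, and
$|y|^{-1}\Delta w_n\to0$ in $L^{2N}(B_1)$. Apply Lemma \ref{le:kernel} to
$\zeta w_n$, where $\zeta\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. It gives
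$\nabla w_n(y_n)=o(|y_n|)$. On the other hand,
\[
\nabla w_n(y_n)=-\nabla v(y_n)-2\tau_ny_n=\mu y_n+o(|y_n|).
\]
This is impossible, since $\mu>0$ and $y_n\ne0$.
\end{proof}

\begin{remark}
If $\nabla J$ is locally H\"older continuous, for instance if $J\equiv I$, then
$v_n\to v$ in $C^2_{\rm loc}$ and $v_n$ is strictly concave in a fixed
neighbourhood of $0$. In that case Lemma \ref{le:kernel} and Step 2 can be
omitted.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Propositions \ref{prop:point} and \ref{prop:unique}, $u_\eps$ is a solution
with the stated regularity and with a unique maximum point $x_\eps$. Let
$0<\delta<\ell$. For small $\eps$, the ball given by Proposition
\ref{prop:point} contains $x_\eps$. Therefore $x_\eps\in\Lambda$,
$c\le\Sigma(x_\eps)\le c+\delta$, and $u_\eps(x)\le\delta$ for
$|x-x_\eps|\ge2\rho\eps$. Since $\delta$ is arbitrary, the theorem follows.
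\end{proof}

\begin{proof}[Proof of Theorem \ref{th:model}]
The function $f(s)=s^p$ satisfies {\bf (f1-4)} with $\theta=p+1$ and with any
larger subcritical exponent in {\bf (f2)}. The map
$w\mapsto a^{1/(p-1)}w(\sqrt a\,\cdot)$ takes $\Ne(\widehat Q_1)$ onto
$\Ne(\widehat Q_a)$ and multiplies $M$ by $a^{\frac{p+1}{p-1}-\frac N2}$. By
\eqref{eq:Sigma}, $\Sigma$ is a constant multiple of $\Gamma$, and the constant
is positive because $\Sigma\ge\sigma$. Apply Theorem \ref{th:main} with
$\Omega=\RN$.
\end{proof}

\end{document}
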